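\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{N}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cc}{\mathscr}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\leg}[2]{\Big(\frac{#1}{#2}\Big)}
\renewcommand{\leq}{\leqslant}
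\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Serre's problem in arbitrary degree]{Serre's problem for conic bundles with discriminant of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05; 14F22, 14D10, 11N36, 11L40}

\begin{abstract}
Let $\alpha$ be a $2$-torsion Brauer class on an open subset of projective space over $\Q$, for instance the class of a conic bundle, and let $N(\alpha,B)$ count the points of height at most $B$ at which it vanishes. In 1990 Serre bounded $N(\alpha,B)$ from above and asked whether his bound is sharp. We prove lower bounds with no restriction on the degree of the discriminant or of its factors. We solve Serre's problem for the conics
\[
yX^2+F_1(\x)Y^2+F_2(\x)Z^2=0,
\]
where $F_1,F_2$ are any forms of odd degree with squarefree product. For every $\alpha$, we show that almost all locally soluble quadratic twists attain Serre's bound, in a range of $B$ that is exponentially long for prime twists. For every separable polynomial $P$, we show that a positive proportion of the surfaces $Y^2-aZ^2=P(t)$ have Zariski dense rational points. The proofs combine high moments in the large sieve, the fundamental lemma of sieve theory, and a pigeonhole argument in the Brauer group.
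\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How often does a member of a family of varieties over $\Q$ have a rational point? For many families of Fano varieties one expects a positive proportion, as in the work of Poonen and Voloch~\cite{PV}. For families of conics the proportion is usually zero, and the question becomes how fast it decays.

Serre~\cite{Ser90} put this question in the language of Brauer groups. Let $V\subset\P^{k-1}_\Q$ be a non-empty open set, let $\alpha\in\Br(V)[2]$, and define
\[
N(\alpha,B):=\#\big\{\x\in\Z^k_{\mathrm{prim}}:\ \|\x\|\leq B,\ [\x]\in V(\Q),\ \alpha(\x)=0\big\}.
\]
When $\alpha$ is the class of a conic bundle, this is twice the number of isotropic fibres above points of $V$ of height at most $B$. Let $n$ be the number of prime divisors of $\P^{k-1}_\Q$ along which $\alpha$ ramifies. Serre proved that $N(\alpha,B)\ll B^k(\log B)^{-n/2}$, and his problem is the following: \emph{if $\alpha$ vanishes at one rational point, show that}
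\begin{equation}\label{serre}
N(\alpha,B)\asymp\frac{B^k}{(\log B)^{n/2}}.
\end{equation}
More general and more precise conjectures are due to Loughran~\cite{Lou}, Loughran and Smeets~\cite{LS}, and Loughran, Rome and Sofos~\cite{LRS}.

Hooley~\cite{Ho1,Ho2} and Guo~\cite{Guo} proved~\eqref{serre} for the families of diagonal and of general plane conics, and asymptotic formulae are now known in both cases~\cite{LRS,GGSW}. Loughran~\cite{Lou} treated classes on anisotropic tori. Over $\P^1$, Sofos~\cite{Sof16} solved the problem for conic bundles of rank at most $3$, the rank being the degree of the ramification divisor, and Loughran and Matthiesen~\cite{LM} solved it when all non-split fibres lie above rational points. The circle method applies when the number of variables is very large in terms of the degree; see~\cite{DaS,Sof26} and the references there.

In all of these results the irreducible factors of the discriminant have degree bounded in terms of the dimension. The reason is that a form of large degree has values with prime factors far beyond $B^k$. A sieve cannot reach such primes, and any one of them may make the fibre insoluble. Over $\P^1$ it is not even known in general that $N(\alpha,B)$ is unbounded. For conic bundles with a smooth isotropic fibre this is known in rank at most $7$ by the unirationality theorem of Koll\'ar and Mella~\cite{KM}, and in higher rank for special configurations such as those of~\cite{BMS,AW}. Results for general discriminants have been obtained by averaging over all their coefficients~\cite{SS,BST,FS}. For example, Frei and Sofos~\cite{FS} estimate a weighted count of isotropic fibres for almost all diagonal conic bundles of rank $d$ and height $H$, when $B^d$ is a small power of $H$.

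In this paper the discriminant is fixed and its degree is arbitrary. Let $k\geq2$ and let $F\in\Z[x_1,\dots,x_k]$ be a form of degree $d\geq1$ that is squarefree in $\Q[\x]$ and has $r$ irreducible factors there. Our first theorem solves Serre's problem in every dimension above one for a class of ramification divisors of unbounded degree.

\begin{theorem}\label{thm:fixed}
Assume that $d$ is even. Let $\beta$ be a $2$-torsion Brauer class on the complement of $yF(\x)=0$ in $\P^k_\Q$, whose residue along $y=0$ is the square class of $F/x_1^d$. If $\beta$ vanishes at some rational point, then
\[
N(\beta,B)\asymp\frac{B^{k+1}}{(\log B)^{(r+1)/2}}.
\]
\end{theorem}

The theorem applies with $F=-F_1F_2$ to the conic bundle
\[
yX^2+F_1(\x)Y^2+F_2(\x)Z^2=0,
\]
whenever $F_1,F_2$ are forms of odd degree with squarefree product. Here $\beta=(-yF_1,-F_1F_2)$, and the existence assumption is met by taking $y=-F_1(\x)$. The choice $F_1=x_1$, $F_2=x_2$ gives the theorem of Hooley and Guo.

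Our second theorem concerns an arbitrary class. Put $V=\P^{k-1}\setminus\{F=0\}$. If $d$ is even, which can be arranged by adding a linear factor to $F$, then each $\alpha\in\Br(V)[2]$ has the \emph{quadratic twists}
\[
\alpha_a:=\alpha+(a,F)\qquad(a\in\Q^\times).
\]
Examples are the generalised Ch\^atelet surfaces $Y^2-aZ^2=P(t)$, and the conic bundles $aX^2+F_1Y^2+F_2Z^2=0$ with $F_1,F_2$ of even degree. For all but finitely many squarefree integers $a$, the class $\alpha_a$ ramifies along exactly $r$ prime divisors. We call $a$ \emph{admissible} if, for every place $v$, the class $\alpha_a$ vanishes at some point of $V(\Q_v)$. Let $\sigma_p(a)$ be the Haar measure of the set of primitive $\x\in\Z_p^k$ with $F(\x)\neq0$ and $\alpha_a(\x)=0$, and let
\[
\mathfrak S(a):=(\log|a|)^{r/2}\prod_{p\leq|a|}\sigma_p(a).
\]
For admissible $a$ one has $\mathfrak S(a)=|a|^{o(1)}$.

\begin{theorem}\label{thm:twists}
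Assume that $d$ is even and let $\alpha\in\Br(V)[2]$. There are a constant $c=c(d)>0$ and a set $\cc E$ of squarefree integers with the following properties.
\begin{enumerate}
\item The set $\cc E\cap[-H,H]$ has $O\big(H\exp(-\frac c2\sqrt{\log H})\big)$ elements, of which $O(H^{1-c})$ are prime.
\item If $a\notin\cc E$ is squarefree and admissible, with largest prime factor $P^+(a)$, then
\[
N(\alpha_a,B)\asymp\mathfrak S(a)\frac{B^k}{(\log B)^{r/2}}
\qquad\text{for all}\qquad
|a|^{1/c}\leq B\leq\exp\big(P^+(a)^c\big),
\]
and this range is not empty.
\end{enumerate}
The implied constants depend only on $F$ and $\alpha$.
\end{theorem}

Thus Serre's bound at height $B$ is attained by almost all admissible prime twists of size a large power of $\log B$. The theorem also gives the Hasse principle for almost all twists of a fixed class.

The upper limit on $B$ means that Theorem~\ref{thm:twists} produces only finitely many zeros of each class. Our last theorem keeps the class fixed and lets $B$ tend to infinity. Call $\alpha\in\Br(V)[2]$ \emph{abundant} if
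\[
\limsup_{B\to\infty}\ N(\alpha,B)\frac{(\log B)^r}{B^k}>0.
\]
The zeros of an abundant class are Zariski dense.

\begin{theorem}\label{thm:index}
Choose $\xi_v\in V(\Q_v)$ for each place $v$, and let $G$ be the group of classes in $\Br(V)[2]$ that vanish at every $\xi_v$.
\begin{enumerate}
\item The group $G$ has a subgroup of index at most $2^{C}$ that consists of abundant classes, where $C$ depends only on $d$.
\item Suppose that $k=2$, that each irreducible factor of $F$ has degree $2$ or $3$, and that all $\xi_v$ equal one rational point. Then for every $\varepsilon>0$ there is a finite subgroup $A\subset G$ such that, in each coset of $A$, the proportion of abundant classes is at least $1-\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:chatelet}
Let $P\in\Z[t]$ be non-constant and separable. There is a set of squarefree integers $a$, of positive natural density, for which the rational points of the surface
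\[
Y^2-aZ^2=P(t)
\]
are Zariski dense, and indeed not thin. For these $a$, and for arbitrarily large $B$, there are $B^{2-o(1)}$ isotropic fibres of height at most $B$. If $P$ takes a non-zero square value on $\Q$, then the density is bounded below in terms of $\deg P$ alone.
\end{corollary}

For a general $P$ of large degree, we know of no earlier proof of Zariski density for even one non-square $a$. We stress that~\eqref{serre} remains open for an individual conic bundle over $\P^1$ with an irreducible discriminant of large degree. Theorem~\ref{thm:twists} restricts $B$, while Theorem~\ref{thm:index} loses a factor $(\log B)^{r/2}$ and holds only along a sequence of $B$.

We now describe the proofs and the layout of the paper. The sieve estimates that we need are collected in~\S\ref{s:prelim}. In~\S\ref{s:detect} we write $a=b\ell$ with $\ell$ prime, and express the condition $\alpha_a(\x)=0$ through the Jacobi symbols $(\frac\ell e)$, where $e$ runs over divisors of $F(\x)$. Detectors of this type occur in~\cite{Guo,Ho1,Sof16,FS}. Reciprocity removes the condition at $\ell$ itself.

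The main step is in~\S\ref{s:large}. Sofos~\cite{Sof16} evaluates the contribution of the large divisors $e$ by counting lattice points, and this is the source of his restriction on the rank. We show that their contribution cancels as $\ell$ varies. The moduli $e$ form a very sparse set and may be exponentially larger than $\ell$, so the usual bilinear estimates do not apply. However, a high moment of the large sieve shows that cancellation fails for only a tiny power of $B$ moduli. This use of the large sieve goes back to Linnik~\cite{Lin} and Elliott~\cite{Ell}. An exceptional modulus with a large prime factor divides $F(\x)$ so rarely that all of them together can be discarded. Only the small primes are left, and in~\S\ref{s:sum} we sieve by them to deduce Theorems~\ref{thm:fixed} and~\ref{thm:twists}.

Theorem~\ref{thm:index} is proved in~\S\ref{s:almost}. If $F(\x)$ is an almost prime, then the vanishing of $\alpha(\x)$ imposes a bounded number of linear conditions on $\alpha$, and the pigeonhole principle applies. The argument is close in spirit to that of Gupta and Murty~\cite{GM} for primitive roots. For the second part we add the hyperbola trick of~\cite{Sof16} and a lattice estimate of Daniel~\cite{Dan}, applied to one factor of $F$ at a time.

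\begin{notation}
We write $\|\x\|$ for the supremum norm, $\nu_p$ for the $p$-adic valuation, and $\omega(m)$ for the number of distinct prime factors of $m$. The letters $p$ and $\ell$ denote primes. Unless we say otherwise, implied constants may depend on $F$ and on the Brauer classes that are held fixed, but not on $a,b,\ell,L$ or $B$. The parameters $B$ and $L$ are always sufficiently large.
\end{notation}

\section{Preliminaries}\label{s:prelim}

We shall work on the affine cone $U=\A^k_\Q\setminus\{F=0\}$, to which classes on $V$ pull back. The definitions of $N(\alpha,B)$, $\alpha_a$ and $\sigma_p(a)$ make sense for every $\alpha\in\Br(U)[2]$.

Let $W$ be an even squarefree integer. We shall enlarge it finitely many times, in a way that depends only on the fixed data. Call $\x\in\Z_p^k$ \emph{regular at $p$} if neither $\x$ nor $(F(\x),\nabla F(\x))$ is zero modulo $p$. Since $F$ is squarefree and $k\geq2$, the locus $\{\mathbf 0\}\cup\{F=\nabla F=0\}$ has codimension at least $2$ in $\A^k_\Q$. We may therefore assume that, for $p\nmid W$, the form $F$ is non-zero modulo $p$ and there are $O(p^{k-2})$ irregular classes modulo $p$. The quantitative form of Ekedahl's sieve~\cite[Th.~3.3]{Bha} gives
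\begin{equation}\label{ekedahl}
\#\{\x\in\Z^k:\|\x\|\leq B,\ \x\text{ is irregular at some }p>z\}\ll B^k/z\qquad(W\leq z\leq B).
\end{equation}

Let $\rho(p)$ be the proportion of $\x\in\F_p^k$ with $F(\x)=0$. For $p\nmid W$ the Schwartz--Zippel bound gives $\rho(p)\leq d/p$ and
\begin{equation}\label{zippel}
\#\{\x\in\Z^k:\|\x\|\leq B,\ p\mid F(\x)\}\ll\frac{B^k}{\min(p,B)}.
\end{equation}
We also have
\begin{equation}\label{langweil}
\sum_{p\leq z}\rho(p)=r\log\log z+O(1),\qquad
\sum_{\x\in\F_p^k}\leg{F(\x)}p\ll p^{k-1/2}\quad(p\nmid W).
\end{equation}
Indeed, by the Lang--Weil estimate, $p\rho(p)$ differs by $O(p^{-1/2})$ from the total number of primes of norm $p$ in the constant fields of the $r$ components of $F=0$. The first assertion follows from the prime ideal theorem. The second is the Lang--Weil estimate for the geometrically integral variety $w^2=F(\x)$.

We use the large sieve in the form~\cite[Th.~7.13]{IK},
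\begin{equation}\label{largesieve}
\sum_{q\leq Q}\ \sum_{\substack{\chi\bmod q\\ \chi\text{ primitive}}}\Big|\sum_{m\leq N}c_m\chi(m)\Big|^2\leq(N+Q^2)\sum_{m\leq N}|c_m|^2,
\end{equation}
and the small sieve in the following form.

\begin{lemma}[Sieving in a box]\label{sieve}
There is $\eta=\eta(d)\in(0,1/20]$ with the following property. Let $\cc R\subset[-1,1]^k$ be a box with non-empty interior, let $M\leq B^{1/2}$, and let $\cc A\subset(\Z/M\Z)^k$ have density $\mu>0$. For each $p\leq B^\eta$ with $p\nmid M$, let $\cc A_p\subset(\Z/p^2\Z)^k$ have density $1-g(p)$, where $g(p)\leq\min(1/2,2d/p)$. If $B$ is large in terms of $\cc R$, $d$ and $k$, then the number of $\x\in\Z^k\cap B\cc R$ that reduce into $\cc A$ and into every $\cc A_p$ lies between $1/2$ and $2$ times
\[
\mu\vol(\cc R)B^k\prod_{p\leq B^\eta,\ p\nmid M}(1-g(p)).
\]
\end{lemma}

\begin{proof}
Let $D=B^{1/20}$, and let $q\leq D$ be a product of distinct sieving primes. The conditions that $\x$ reduces into $\cc A$, and outside $\cc A_p$ for every $p\mid q$, define $\mu g(q)(Mq^2)^k$ classes modulo $Mq^2$, where $g(q)=\prod_{p\mid q}g(p)$. They therefore hold for
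\[
\mu g(q)\vol(\cc R)B^k+O(\mu Mq^2B^{k-1})
\]
points of $B\cc R$. The errors sum to $O(\mu B^{k-7/20})$, while the product in the lemma is $\gg_d(\log B)^{-2d}$. The function $g$ satisfies the sieve condition of dimension $2d$, with a constant depending only on $d$. By the fundamental lemma~\cite[Lem.~6.3]{IK}, the upper and lower bound sieves of level $D$ give the stated main term with relative error $O_d(e^{-1/(20\eta)})$. It remains to take $\eta$ small.
\end{proof}

For the rest of the paper we set
\[
z:=B^\eta,\qquad C:=\Big\lceil\frac{d+1}\eta\Big\rceil,\qquad\delta:=\frac\eta{30d}.
\]
If $\|\x\|\leq B$ then $|F(\x)|\leq B^{d+1}$, so a non-zero value $F(\x)$ has at most $C$ prime factors above $z$.

\section{Construction of the twisted detectors}\label{s:detect}

Fix $\alpha\in\Br(U)[2]$. For a place $v$, for $a\in\Q^\times$ and for $\x\in U(\Q_v)$, let $\epsilon_v(a,\x)$ be $1$ if $\alpha_a(\x)=0$ in $\Br(\Q_v)$, and $-1$ otherwise. This function is locally constant in $\x$, and in terms of the Hilbert symbol we have
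\begin{equation}\label{bilinear}
\epsilon_v(aa',\x)=\epsilon_v(a,\x)\,(a',F(\x))_v.
\end{equation}
For $\x\in U(\Q)$, class field theory shows that $\prod_v\epsilon_v(a,\x)=1$, and that $\alpha_a(\x)=0$ exactly when every factor is $1$.

\begin{lemma}\label{residue}
After enlarging $W$, the following holds for each $p\nmid W$. If $\x\in\Z_p^k$ and $p\nmid F(\x)$, then $\epsilon_p(1,\x)=1$. If $\x$ is regular at $p$ and $F(\x)$ is a non-zero multiple of $p$, then
\[
\epsilon_p(1,\x)=\gamma_p(\x)^{\nu_p(F(\x))},
\]
where $\gamma_p(\x)=\pm1$ depends only on $\x$ modulo $p$.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ extends to a $2$-torsion class on $\operatorname{Spec}\Z[1/W][\x,1/F]$. The first claim follows from $\Br(\Z_p)=0$. In the complement of $F=\nabla F=0$ in $\A^k_{\Z[1/W]}$, the divisor $\cc D$ given by $F=0$ is smooth over $\Z[1/W]$, and $\alpha$ has a residue in $H^1(\cc D,\Z/2\Z)$. Let $\gamma_p(\x)$ be the value of this residue at the reduction of $\x$. By the functoriality of residues~\cite[Th.~3.7.5]{CTS}, the residue of $\alpha(\x)\in\Br(\Q_p)$ is this value taken with multiplicity $\nu_p(F(\x))$.
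\end{proof}

For a squarefree integer $a$, let $\Omega_\infty(a)$ be the set of $\x\in U(\R)$ with $\epsilon_\infty(a,\x)=1$. Let $\Omega_p(a)$ be the set of primitive $\x\in\Z_p^k\cap U(\Q_p)$ with $\epsilon_p(a,\x)=1$; its measure is $\sigma_p(a)$. Each $\Omega_v(a)$ is open and depends only on the class of $a$ in $\Q_v^\times/\Q_v^{\times2}$. Since rays are connected, $\Omega_\infty(a)$ is stable under positive scalars. We call $a$ admissible if no $\Omega_v(a)$ is empty. For classes coming from $V$ this agrees with the earlier definition.

\begin{lemma}[Local densities]\label{densities}
Let $a$ be squarefree and $p\nmid W$. There are real numbers $\lambda(p)\ll1$, independent of $a$, such that
\[
\sigma_p(a)=
\begin{cases}
1-\dfrac{\rho(p)}2+\leg ap\dfrac{\lambda(p)}p+O(p^{-2})&\text{if }p\nmid a,\\[2mm]
\dfrac12+O(p^{-1/2})&\text{if }p\mid a.
\end{cases}
\]
Furthermore, there are unions $\Omega_p^\pm(a)$ of classes modulo $p^2$, both of measure $\sigma_p(a)+O(p^{-2})$, with $\Omega_p^-(a)\subset\Omega_p(a)\subset\Omega_p^+(a)$.
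\end{lemma}

\begin{proof}
The set of $\x$ that are irregular at $p$ or satisfy $p^2\mid F(\x)$ is a union of classes modulo $p^2$, and it has measure $O(p^{-2})$. Outside this set, Lemma~\ref{residue} and~\eqref{bilinear} show that $\epsilon_p(a,\x)$ depends only on $\x$ modulo $p^2$. This gives the sets $\Omega_p^\pm(a)$.

Outside the same set, and for $p\nmid a$, the symbol $\epsilon_p(a,\x)$ equals $1$ when $p\nmid F(\x)$ and $\gamma_p(\x)(\frac ap)$ when $p\mid F(\x)$. This gives the first formula, with $\lambda(p)=\frac12p^{1-k}\sum\gamma_p(\x)$, summed over the regular zeros of $F$ modulo $p$. If $p\mid a$ and $p\nmid F(\x)$, then $\epsilon_p(a,\x)=(\frac{F(\x)}p)$, so the second formula follows from~\eqref{langweil}.
\end{proof}

We enlarge $W$ so that the sets $\Omega_p^\pm(a)$ have measure at least $1/3$ for $p\nmid W$, and at least $1-\min(1/2,2d/p)$ for $p\nmid aW$.

Now fix a squarefree integer $b$ with $|b|\leq z$. For a prime $\ell\nmid bW$ let
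\[
\cc S(\ell):=\big\{\x\in\Z^k:\ \|\x\|\leq B,\ \x\in\Omega_\infty(b\ell),\ \x\in\Omega_p(b\ell)\text{ for all }p\leq z\text{ with }p\neq\ell\big\}.
\]
Let $\cc X$ be the set of $\x\in\Z^k$ with $\|\x\|\leq B$ and $F(\x)\neq0$ that are regular at every $p>z$. When $F(\x)\neq0$, we sort the odd primes at which $F(\x)$ has odd valuation by putting
\[
m_0(\x):=\prod_{\substack{2<p\leq z\\ 2\nmid\nu_p(F(\x))}}p,\qquad
m_1(\x):=\prod_{\substack{p>z\\ 2\nmid\nu_p(F(\x))}}p.
\]
For odd squarefree $m$ define
\begin{equation}\label{Pi}
\Pi(\x,\ell;m):=\prod_{p\mid m}\frac12\Big(1+\epsilon_p(b,\x)\leg\ell p\Big)
=\frac1{2^{\omega(m)}}\sum_{e\mid m}\leg\ell e\prod_{p\mid e}\epsilon_p(b,\x).
\end{equation}

\begin{proposition}[Detectors]\label{detectors}
For each $h\in\{1,3,5,7\}$ there is a function $u_h:\cc X\to\{0,1\}$, independent of $\ell$, with the following property. If $\x\in\cc X$, $\ell\equiv h\pmod8$ and $\ell\nmid bWF(\x)$, then
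\begin{align*}
\mathbf 1\big[\x\in\cc S(\ell)\big]&=u_h(\x)\,\Pi\big(\x,\ell;m_0(\x)\big),\\
\mathbf 1\big[\x\text{ is primitive and }\alpha_{b\ell}(\x)=0\big]&=u_h(\x)\,\Pi\big(\x,\ell;m_0(\x)m_1(\x)\big).
\end{align*}
\end{proposition}

\begin{proof}
By~\eqref{bilinear} we have $\epsilon_\infty(b\ell,\x)=\epsilon_\infty(b,\x)$ and $\epsilon_2(b\ell,\x)=\epsilon_2(bh,\x)$, and for odd $p\neq\ell$,
\[
\epsilon_p(b\ell,\x)=\epsilon_p(b,\x)\leg\ell p^{\nu_p(F(\x))}.
\]
Let $u_h(\x)=1$ exactly when no prime $p\leq z$ divides $\x$, when $\epsilon_\infty(b,\x)=\epsilon_2(bh,\x)=1$, and when $\epsilon_p(b,\x)=1$ for every odd $p\leq z$ with $p\nmid m_0(\x)$. If $\ell\leq z$, then the conditions that this imposes at $p=\ell$ hold automatically, since $\ell\nmid bWF(\x)$. The first identity follows.

The vector $\x$ is not divisible by $\ell$, nor by any prime above $z$. By reciprocity, the condition $\epsilon_\ell(b\ell,\x)=1$ follows from the conditions at all other places. Finally, let $p>z$ with $p\neq\ell$. Then $p\nmid b\ell W$ and $\x$ is regular at $p$, so Lemma~\ref{residue} gives $\epsilon_p(b\ell,\x)=1$ unless $p\mid m_1(\x)$. The conditions at the primes dividing $m_1(\x)$ are detected by $\Pi(\x,\ell;m_1(\x))$, and this proves the second identity.
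\end{proof}

\section{Neutralising the large primes}\label{s:large}

We first show that a short character sum over primes can be large for only very few moduli.

\begin{lemma}[Exceptional moduli]\label{moments}
Suppose that $L\leq B\leq\exp(L^\delta)$. Let $|c_\ell|\leq1$ and put
\[
S(e):=\sum_{L<\ell\leq2L}c_\ell\leg\ell e.
\]
Then $|S(e)|\leq L^{1-\delta}$ for all odd squarefree $e\leq B^{d+1}$, with at most $2z^{1/2}$ exceptions.
\end{lemma}

\begin{proof}
Let $Q=B^{d+1}$ and $j=\lceil2\log Q/\log L\rceil$, so that $Q^2\leq L^j\leq Q^2L$. Since $\log B\leq L^\delta$ and $L$ is large, we have $2j\leq L^\delta$. Write
\[
S(e)^j=\sum_{m\leq(2L)^j}c'_m\leg me.
\]
An integer is an ordered product of $j$ primes in at most $j!$ ways. Hence $|c'_m|\leq j!$, and $\sum|c'_m|^2\leq j!L^j$. The character $(\frac\cdot e)$ is primitive modulo $e$, so~\eqref{largesieve} gives
\[
\sum_e|S(e)|^{2j}\leq\big((2L)^j+Q^2\big)\,j!\,L^j\leq2(2j)^jL^{2j}\leq2L^{(2+\delta)j}.
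\]
The number of exceptions is therefore at most $2L^{3\delta j}\leq2B^{3\delta(2d+3)}\leq2B^{15d\delta}=2z^{1/2}$.
\end{proof}

Define
\[
T(b\ell,B):=\sum_{\x\in\cc S(\ell)}2^{-\omega(m_1(\x))}.
\]
The next result says that, for most $\ell$, the condition at each large prime may be replaced by the factor $1/2$.

\begin{proposition}\label{main}
Let $b$ be squarefree with $|b|\leq z$, and suppose that $2L\leq B\leq\exp(L^\delta)$. Then
\[
\sum_{\substack{L<\ell\leq2L\\ \ell\nmid bW}}\big|N(\alpha_{b\ell},B)-T(b\ell,B)\big|\ll B^kL^{1-\delta}.
\]
\end{proposition}

\begin{proof}
We may restrict to $\ell\equiv h\pmod8$. By~\eqref{ekedahl} and~\eqref{zippel}, the vectors $\x$ that lie outside $\cc X$ or satisfy $\ell\mid F(\x)$ contribute $O(B^k/z+B^k/L)$ to both $N(\alpha_{b\ell},B)$ and $T(b\ell,B)$. To the others we apply Proposition~\ref{detectors} and~\eqref{Pi}. The result is
\[
N(\alpha_{b\ell},B)-T(b\ell,B)=E(\ell)+O\Big(\frac{B^k}z+\frac{B^k}L\Big),
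\]
where
\[
E(\ell):=\sum_{\x\in\cc X}\frac{u_h(\x)}{2^{\omega(m_0(\x)m_1(\x))}}\sum_{\substack{e\mid m_0(\x)m_1(\x)\\ e\nmid m_0(\x)}}\leg\ell e\prod_{p\mid e}\epsilon_p(b,\x).
\]
Here we have put back the $\x\in\cc X$ with $\ell\mid F(\x)$, which is harmless because each $\x$ contributes at most $1$ in absolute value.

Let $c_\ell$ be the sign of $E(\ell)$ for the primes under consideration, and $0$ for the others. In the notation of Lemma~\ref{moments},
\[
\sum_\ell|E(\ell)|\leq\sum_{\x\in\cc X}\max_e|S(e)|,
\]
where $e$ runs over the odd squarefree divisors of $F(\x)$ that have a prime factor above $z$, and an empty maximum is $0$. From each exceptional modulus that has a prime factor above $z$, choose one such factor. By~\eqref{zippel}, there are only $O(z^{1/2}\cdot B^k/z)$ vectors $\x$ for which one of the chosen primes divides $F(\x)$. For these vectors we use $|S(e)|\leq L$. For all others, every $e$ in the maximum has $|S(e)|\leq L^{1-\delta}$. Thus
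\[
\sum_\ell|E(\ell)|\ll B^kL^{1-\delta}+B^kLz^{-1/2}.
\]
Since $z^{1/2}\geq L^{\eta/2}\geq L^\delta$, the proposition follows.
\end{proof}

\section{Summing over the twists}\label{s:sum}

\subsection{The main term}
For squarefree $a$ and $w\geq2$ put
\[
\cc V(a,w):=\prod_{p\leq w,\ p\nmid W}\sigma_p(a),\qquad
R(a,w):=\sum_{p\leq w,\ p\nmid W}\leg ap\frac{\lambda(p)}p.
\]

\begin{lemma}\label{mainterm}
Let $b$ be squarefree with $|b|\leq z$, and let $\ell\nmid bW$. If $a=b\ell$ is admissible, then
\[
T(a,B)\asymp B^k\,\cc V(a,z).
\]
\end{lemma}

\begin{proof}
Since $\omega(m_1(\x))\leq C$, we have $T(a,B)\asymp\#\cc S(\ell)$. Let $b'=|b|/\gcd(b,W)$.

The set $\Omega_\infty(a)$ contains a box $\cc R\subset[-1,1]^k$ with non-empty interior, and hence contains $B\cc R$. The set $\prod_{p\mid W}\Omega_p(a)$ contains a residue class modulo some power $W^\kappa$. As $a$ varies there are only finitely many possibilities for these two sets, so $\cc R$ and $\kappa$ may be taken from a fixed finite list. We apply Lemma~\ref{sieve} with $M=W^\kappa b'^2\leq B^{1/2}$. The set $\cc A$ is defined by the chosen class modulo $W^\kappa$ and by the sets $\Omega_p^-(a)$ for $p\mid b'$. For $p\nmid aW$ we take $\cc A_p=\Omega_p^-(a)$, and at $\ell$ we impose no condition. Every vector counted lies in $\cc S(\ell)$. For $p\nmid W$ the measure of $\Omega_p^-(a)$ is at least $1/3$ and equals $\sigma_p(a)(1+O(p^{-2}))$. Hence $\#\cc S(\ell)\gg B^k\cc V(a,z)$.

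For the upper bound we use the box $[-1,1]^k$, no condition modulo $W$, and the sets $\Omega_p^+(a)$. The omission of $\ell$ changes the product by a factor of at most $3$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:twists}}
Let $c=\delta/(d+2)$. Fix a squarefree integer $b$ and a large power of two $L$, and consider the admissible integers $a=b\ell$ with $L<\ell\leq2L$ and $\ell\nmid bW$. Let $\cc B$ be the set of powers of two in the range
\[
\tfrac12(|b|L)^{1/c}\leq B\leq2\exp\big((2L)^c\big).
\]
It has $O(L^c)$ elements. Each $B\in\cc B$ satisfies $2L\leq B\leq\exp(L^\delta)$, and also $z\geq|a|$, because $\eta/c\geq90$. We shall discard two sets of primes $\ell$.

By Lemmas~\ref{densities} and~\ref{mainterm}, for $B\in\cc B$ we have
\[
T(a,B)\gg B^k3^{-\omega(b)}(\log B)^{-d}\gg B^k3^{-\omega(b)}L^{-cd}.
\]
We first discard each $\ell$ for which $|N(\alpha_a,B)-T(a,B)|>\frac12T(a,B)$ for some $B\in\cc B$. By Proposition~\ref{main}, the number of these is
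\[
\ll3^{\omega(b)}L^{1-\delta+c(d+1)}=3^{\omega(b)}L^{1-c}.
\]

Next, on odd primes $p$ the function $p\mapsto(\frac\ell p)$ agrees with a primitive character of conductor $\ell$ or $4\ell$. So for $w\geq L^2$, the inequality~\eqref{largesieve} gives
\[
\sum_{L<\ell\leq2L}\big|R(b\ell,2w)-R(b\ell,w)\big|^2\ll(w+L^2)\sum_{p>w}p^{-2}\ll1.
\]
Let $w$ run over the $O(L^c)$ powers of two between $L^2$ and $2\exp((2L)^c)$. By Cauchy's inequality, the sum $\sum_w|R(b\ell,2w)-R(b\ell,w)|$ exceeds $1$ for only $O(L^{1/2+c})=O(L^{1-c})$ primes $\ell$, and we discard these too. For the remaining $\ell$ and all $B\in\cc B$ we have $R(a,z)-R(a,|a|)\ll1$. Indeed, the primes between $L$ and $L^2$ contribute $O(1)$, as does each of the two incomplete dyadic ranges. Lemma~\ref{densities} and~\eqref{langweil} now yield
\[
\cc V(a,z)\asymp\cc V(a,|a|)\Big(\frac{\log|a|}{\log z}\Big)^{r/2}\asymp\frac{\mathfrak S(a)}{(\log B)^{r/2}},
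\]
where we have used that $\sigma_p(a)\asymp1$ for $p\mid W$ and admissible $a$. This proves the required estimate for $N(\alpha_a,B)$ when $B\in\cc B$. By monotonicity it holds for all $B$ with $|a|^{1/c}\leq B\leq\exp(\ell^c)$.

Now write each squarefree $a\neq\pm1$ as $b\ell$ with $\ell=P^+(a)$. Let $\cc E$ consist of $\pm1$, of the $a$ for which $\ell$ was discarded, and of the $a$ with $\ell\leq\max\{L_0,(c^{-1}\log|a|)^{1/c}\}$, where $L_0$ is a large constant. The second assertion of the theorem then holds. Put $w_0=\exp(\sqrt{\log H})$. The number of $|a|\leq H$ with no prime factor above $w_0$ is $O(H\exp(-\frac12\sqrt{\log H}))$, by~\cite[Th.~III.5.1]{Ten}. The number of other elements of $\cc E\cap[-H,H]$ is
\[
\ll\sum_{L\geq w_0/2}L^{1-c}\sum_{1\leq|b|\leq H/L}3^{\omega(b)}\ll H(\log H)^2w_0^{-c},
\]
where $L$ runs over powers of two. The primes in $\cc E$ correspond to $b=1$, and there are $\ll\sum_{L\leq H}L^{1-c}\ll H^{1-c}$ of them up to $H$. \qed

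\subsection{Proof of Theorem~\ref{thm:fixed}}
Pull $\beta$ back to $U\times\mathbb G_m$. The class $\beta-(y,F)$ has trivial residue along $y=0$, so by purity it extends to $U\times\A^1$. Since $\Br(U\times\A^1)=\Br(U)$ by~\cite[Th.~6.1.1]{CTS}, there is $\alpha\in\Br(U)[2]$ with
\[
\beta(\x,y)=\alpha(\x)+(y,F(\x))=\alpha_y(\x).
\]
The residue of $\beta$ along a component of $F=0$ is $y$ times a function of $\x$, so it is non-trivial. So is the residue along $y=0$. Hence $\beta$ ramifies along exactly $r+1$ prime divisors, and the upper bound is Serre's theorem~\cite{Ser90}; see also~\cite[Th.~1.2]{LS}.

Represent a rational zero of $\beta$ by $(\x_0,y_0)$, where $\x_0\in\Z^k_{\mathrm{prim}}$ and $y_0\in\Q^\times$. The squarefree integer $a_0$ in the square class of $y_0$ is admissible. Enlarge $W$ so that $a_0\mid W$. We consider the integers $a=a_0m\ell$, where $m$ is positive, squarefree and coprime to $W$, and
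\[
m\leq\frac z{|a_0|},\qquad L:=\frac B{2|a_0|m}<\ell\leq2L,\qquad\ell\equiv m\pmod{4W}.
\]
These integers are distinct because $\ell>z$, and they satisfy $|a|\leq B$. They are admissible because $m\ell$ is a square in $\R$ and in $\Q_p$ for every $p\mid W$. We apply Proposition~\ref{main} and Lemma~\ref{mainterm} with $b=a_0m$. Since $L\geq B^{1/2}$, we obtain
\begin{equation}\label{lower}
N(\beta,B)\geq\sum_m\sum_\ell N(\alpha_a,B)\geq c_1B^k\sum_m\sum_\ell\cc V(a,z)-O\big(B^{k+1-\delta/2}\log B\big)
\end{equation}
for some constant $c_1>0$.

By Lemma~\ref{densities} and~\eqref{langweil},
\[
\cc V(a,z)\gg f(m)\frac{e^{R(a,z)}}{(\log B)^{r/2}},\qquad\text{where}\qquad f(m):=\prod_{p\mid m}\max\Big\{\frac13,\ \frac12-\frac{c_2}{\sqrt p}\Big\}
\]
and $c_2$ is a constant. Fix $m$. There are $\asymp L/\log L$ primes $\ell$ in our sum, and we claim that the mean of $R(a,z)$ over them is $O(1)$. It suffices to show that
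\[
\sum_{p\leq z,\ p\nmid W}\frac1p\,\Big|\sum_\ell\leg\ell p\Big|\ll\frac L{\log L}.
\]
For $p\leq(\log L)^2$ the inner sum is $O(L/(\log L)^2)$ by the Siegel--Walfisz theorem. For the other $p$ we use Cauchy's inequality and~\eqref{largesieve}. As $z^2\leq L$, their contribution is
\[
\ll L\Big(\sum_{p>(\log L)^2}p^{-2}\Big)^{1/2}\ll\frac L{\log L}.
\]
This proves the claim, and Jensen's inequality gives $\sum_\ell e^{R(a,z)}\gg L/\log L$. Therefore
\[
\sum_m\sum_\ell\cc V(a,z)\gg\frac B{(\log B)^{1+r/2}}\sum_m\frac{f(m)}m.
\]
Since $f(p)=\frac12+O(p^{-1/2})$, the last sum is $\gg(\log B)^{1/2}$, by the standard estimate~\cite[Th.~1.1]{IK} for logarithmic sums of multiplicative functions. Inserting this into~\eqref{lower} completes the proof. \qed

\section{Employing almost primes}\label{s:almost}

\subsection{A subgroup of finite index}\label{s:finite}
We prove the first part of Theorem~\ref{thm:index}. Represent $\xi_\infty$ by a vector in $(-1,1)^k$ and each $\xi_p$ by a primitive vector of $\Z_p^k$. Let $A$ be a finite group of classes in $\Br(U)[2]$ that vanish at all these vectors.

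Enlarge $W$ so that all classes in $A$ extend over $\Z[1/W]$ and $\rho(p)\leq1/2$ for $p\nmid W$. By local constancy there is a box $\cc R\subset U(\R)\cap[-1,1]^k$ around $\xi_\infty$ on which they all vanish. There is also a power $M$ of $W$ such that, for each $p\mid W$, they are defined and vanish on $\xi_p+M\Z_p^k$. Let $\cc T(B)$ be the set of primitive $\x\in\Z^k\cap B\cc R$ that lie in these $p$-adic balls and satisfy
\[
p\nmid F(\x)\qquad\text{for all }p\leq z\text{ with }p\nmid W.
\]
An imprimitive vector that meets the other conditions is divisible by a prime above $z$, and there are $O(B^k/z)$ such vectors. Hence Lemma~\ref{sieve} and~\eqref{langweil} give
\begin{equation}\label{almostprimes}
\#\cc T(B)\geq\frac{\vol(\cc R)B^k}{3M^k}\prod_{p\leq z,\ p\nmid W}(1-\rho(p))\gg_A\frac{B^k}{(\log B)^r}.
\end{equation}

Now let $A$ be a finite subgroup of $G$. For $\x\in\cc T(B)$ and $\alpha\in A$, the local invariants of $\alpha(\x)$ vanish except possibly at the primes $p>z$ that divide $F(\x)$. There are at most $C$ such primes, and each local invariant is a homomorphism in $\alpha$. Hence
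\[
A_\x:=\{\alpha\in A:\alpha(\x)=0\}
\]
has index at most $2^C$ in $A$. The point is that $C$ does not depend on $A$. Since $A$ has finitely many subgroups, one of them equals $A_\x$ for $\gg_A\#\cc T(B)$ vectors $\x\in\cc T(B)$, for infinitely many integers $B$. By~\eqref{almostprimes}, all the elements of this subgroup are abundant.

To pass to $G$ itself, consider the compact space $\Hom(G,\F_2^C)$ with the product topology. Let $\Phi_A$ be the set of $\phi$ in this space for which $A\cap\ker\phi$ consists of abundant classes. This set is closed. It is non-empty by the last paragraph, since a linear map on $A$ extends to the $\F_2$-vector space $G$. As $\Phi_{A+A'}\subset\Phi_A\cap\Phi_{A'}$, some $\phi$ lies in every $\Phi_A$. Its kernel is the required subgroup. \qed

\subsection{Proof of Corollary~\ref{cor:chatelet}}
Let $d=2\lceil(\deg P)/2\rceil$ and $F(x_1,x_2)=x_2^dP(x_1/x_2)$. If $x_2F(\x)\neq0$, then the fibre above $t=x_1/x_2$ has a rational point exactly when $(a,F(\x))=0$. By~\eqref{langweil}, for all places $v$ outside a finite set $\Sigma$ we can choose $\xi_v$ so that $F(\xi_v)$ is a non-zero square. If $P$ takes a non-zero square value, then $\Sigma$ may be taken to be empty. Choose the other $\xi_v$ arbitrarily.

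The elements of $\Q^\times$ that are squares in $\Q_v$ for all $v\in\Sigma$ form a subgroup of finite index, which $a\mapsto(a,F)$ maps into $G$. By~\S\ref{s:finite}, there is a subgroup $\Gamma\supset\Q^{\times2}$ of finite index in $\Q^\times$ such that $(a,F)$ is abundant for every $a\in\Gamma$. The index is at most $2^C$ when $\Sigma$ is empty.

The indicator function of $\Gamma$ is the average of the characters $\chi$ of $\Q^\times/\Gamma$. Each of them restricts to a completely multiplicative function on the positive integers, with values $\pm1$. By Wirsing's theorem~\cite{Wir}, the restriction of $\chi$ to the squarefree integers, extended by zero, has the mean value
\[
\prod_p\Big(1-\frac1p\Big)\Big(1+\frac{\chi(p)}p\Big)\geq0.
\]
The trivial character gives $6/\pi^2$. Hence the positive squarefree integers in $\Gamma$ have a natural density, and it is at least $6/(\pi^2[\Q^\times:\Gamma])$.

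Let $a\in\Gamma$. A thin subset of $\P^1(\Q)$ has $O(B)$ points of height at most $B$, by~\cite[\S9.7]{SerMW}. So the $t$ whose fibre is a smooth conic with a rational point do not form a thin set. Each such fibre is a rational curve, and its rational points are not thin. By~\cite[Th.~1.1]{BFP}, these two facts imply that the rational points of the surface are not thin. \qed

\subsection{Factors of small degree}
It remains to prove the second part of Theorem~\ref{thm:index}. Write $\x=(s,t)$, and represent the given point by $(s_0,t_0)\in\Z^2_{\mathrm{prim}}$. Let $F_1,\dots,F_r\in\Z[s,t]$ be the irreducible factors of $F$, let $\theta_i$ be a root of $F_i(T,1)$, and put $K_i=\Q(\theta_i)$. By Faddeev's exact sequence~\cite[Th.~1.5.2]{CTS}, taking residues identifies $G$ with the group of $\mathbf a\in\prod_iK_i^\times/K_i^{\times2}$ for which $\prod_i\Nm_{K_i/\Q}(a_i)$ is a square. The class attached to $\mathbf a$ is $\sum_i[a_i]$, where
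\[
[a_i]:=\cores_{K_i/\Q}\Big(a_i,\frac{s-\theta_it}{s_0-\theta_it_0}\Big)\in\Br(U)[2].
\]
Each $[a_i]$ vanishes at $(s_0,t_0)$.

The norm map $K_i^\times/K_i^{\times2}\to\Q^\times/\Q^{\times2}$ has infinite kernel. It contains the image of $\Q^\times$ if $K_i$ is quadratic, and every element $w\Nm_{K_i/\Q}(w)$ if $K_i$ is cubic. Let $J$ be a large power of two, choose a subgroup $A_i$ of order $J$ in each kernel, and let $A=\prod_iA_i\subset G$. Fix a coset of $A$. We shall show that the proportion of its elements that are not abundant is $O_d(1/J)$.

Form the sets $\cc T=\cc T(B)$ of~\S\ref{s:finite} for the finite group generated by all the classes $[a_i]$, as $\mathbf a$ runs over the coset. We take $W$ to be divisible by the primes that divide the discriminant or the leading coefficient of $F$, and such that all $a_i$ have representatives that are units away from $W$. Let $\x\in\cc T$. A prime $p\nmid W$ that divides $F(\x)$ then divides exactly one $F_i(\x)$. Exactly one prime $\fp$ of $K_i$ above $p$ divides $s-\theta_it$, and it has degree one. Let $\fm_i(\x)$ be the product of those $\fp$ that divide $s-\theta_it$ to an odd power. The only possibly non-trivial local invariants of $[a_i](\x)$ are given by the quadratic residue symbols $(\frac{a_i}\fp)$ for $\fp\mid\fm_i(\x)$. Reciprocity therefore gives $(\frac{a_i}{\fm_i(\x)})=1$.

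We now use the hyperbola trick. If $\fm_i(\x)\neq(1)$, then pairing each divisor with its complement shows that
\[
w_i(\x,a_i):=\sum_{\substack{\fq\mid\fm_i(\x)\\ (\Nm\fq)^2\leq\Nm\fm_i(\x)}}\leg{a_i}\fq=\frac12\prod_{\fp\mid\fm_i(\x)}\Big(1+\leg{a_i}\fp\Big).
\]
If $\fm_i(\x)=(1)$, then $w_i(\x,a_i)=1$. Hence the class $\alpha$ attached to $\mathbf a$ satisfies
\begin{equation}\label{weighted}
2^CN(\alpha,B)\geq\sum_{\x\in\cc T}\prod_{i=1}^rw_i(\x,a_i)=\#\cc T+E(\mathbf a),
\end{equation}
where $E(\mathbf a)$ collects the terms $(\x,\fq_1,\dots,\fq_r)$ in which some $\fq_i\neq(1)$.

Each ideal $\fq$ of $K_i$ that occurs induces the character $(\frac\cdot\fq)$ of $A_i$. For a character $\psi$ of $A_i$, let $Y_i(\psi)$ be the number of pairs $(\x,\fq)$ such that $\x\in\cc T$, the ideal $\fq\neq(1)$ occurs in $w_i(\x,a_i)$, and $\fq$ induces $\psi$. When we average $E(\mathbf a)^2$ over the coset, a pair of terms survives only if their ideals induce the same character of $A_i$ for every $i$. Each $\x$ carries at most $2^C$ terms, so
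\begin{equation}\label{variance}
\frac1{\#A}\sum_{\mathbf a}E(\mathbf a)^2\leq4^C\,\#\cc T\,\sum_{i=1}^r\max_\psi Y_i(\psi).
\end{equation}

The ideals $\fq$ counted by $Y_i(\psi)$ have squarefree norm $q\ll B^{3/2}$, with no prime factor up to $z$. The condition $\fq\mid s-\theta_it$ defines a lattice $\Lambda_\fq\subset\Z^2$ of index $q$. Let $\mathbf v_\fq$ be a shortest non-zero vector in it. If $e$ is a product of distinct primes $p\leq z$ with $p\nmid W$, then each class modulo $Me$ contains
\[
\frac{\vol(\cc R)B^2}{M^2e^2q}+O\Big(\frac B{\|\mathbf v_\fq\|}+1\Big)
\]
points of $\Lambda_\fq\cap B\cc R$. By Minkowski's theorem $\|\mathbf v_\fq\|\ll B^{3/4}$. The upper bound sieve of level $B^{1/20}$ and~\eqref{almostprimes} thus give
\[
\#(\cc T\cap\Lambda_\fq)\leq O_d\Big(\frac{\#\cc T}q\Big)+O\Big(\frac{B^{23/20}}{\|\mathbf v_\fq\|}\Big).
\]
We sum the second term as in~\cite{Dan}. Since $q$ divides the non-zero integer $F_i(\mathbf v_\fq)$, each vector occurs as $\mathbf v_\fq$ for $O(B^{1/20})$ ideals. The total is therefore $O(B^{23/20+1/20+3/4})=O(B^{39/20})$.

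For the first term, write $\fq=\fp\fq'$ with $\fp$ prime. Given $\fq'$, the character induced by $\fp$ is determined. By the Chebotarev density theorem, the sum of $1/\Nm\fp$ over the primes with $z<\Nm\fp\leq B^2$ that induce a given character of $A_i$ tends to $J^{-1}\log(2/\eta)$ as $B\to\infty$. The sum of $1/\Nm\fq'$ is at most $\prod_{z<\Nm\fp\leq B^2}(1+1/\Nm\fp)\ll_d1$. Hence $Y_i(\psi)\ll_d\#\cc T/J$ for all large $B$.

By~\eqref{variance} and Chebyshev's inequality, for each large $B$ the proportion of $\mathbf a$ in the coset with $|E(\mathbf a)|\geq\frac12\#\cc T$ is $O_d(1/J)$. On the other hand, if $\alpha$ is not abundant, then~\eqref{almostprimes} and~\eqref{weighted} show that $E(\mathbf a)\leq-\frac12\#\cc T$ for every large $B$. As the coset is finite, one value of $B$ serves for all such $\alpha$. Their proportion is therefore $O_d(1/J)$, and taking $J$ large completes the proof of Theorem~\ref{thm:index}. \qed

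\end{document}
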